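# Enhancements and link invariants of arbitrary Yang–Baxter operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo and Rodríguez Sierra classified the diagonal enhancements of charge-conserving Yang–Baxter operators and identified their link invariants. We remove both hypotheses from their existence theorem. To every Yang–Baxter operator $R$, over any commutative ring, we attach a canonical invertible operator $\mathcal E(R)$. Turaev's partial-trace equations are solvable exactly when $\mathcal E(R)=\alpha^2$. Every solution gives a link invariant, even without Turaev's commutation condition, and for fixed $\alpha$ all solutions give the same invariant. Over $\mathbb C$ this invariant is determined by the ordinary braid group characters of $R$. We deduce the invariants of all enhancements of charge-conserving operators, including non-diagonal and singular ones. We also show that every unitary Yang–Baxter operator has an invertible partial trace.

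## 1. Introduction

Let $K$ be a commutative ring and $V=K^N$, $N\ge1$. A *Yang–Baxter operator* is an invertible $R\in\operatorname{End}(V^{\otimes2})$ with $R_1R_2R_1=R_2R_1R_2$. It defines representations $\rho=\rho_R$ of the braid groups $B_n$ by $\sigma_i\mapsto R_i$.

Put $M_n=\operatorname{End}(V^{\otimes n})$, and embed $M_{n-1}$ in $M_n$ by $x\mapsto x\otimes 1$. For $\eta\in M_1$ define the weighted partial trace
$$\phi_\eta:M_n\to M_{n-1},\qquad \phi_\eta(x\otimes y)=\operatorname{tr}(y\eta)\,x\qquad(x\in M_{n-1},\ y\in M_1).$$

Let $\mu\in M_1$ and $\alpha\in K^\times$. After absorbing Turaev's scalar $\beta$ into $\mu$, the pair $(\mu,\alpha)$ is a *Turaev enhancement* if $\mu\otimes\mu$ commutes with $R$ and $\phi_\mu(R^{\pm1})\mu=\alpha^{\pm1}\mu$. By [T], the formula
$$T(\widehat\xi)=\alpha^{-w(\xi)}\operatorname{tr}\bigl(\rho(\xi)\mu^{\otimes n}\bigr)\qquad(\xi\in B_n)\tag{1}$$
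then defines an invariant of oriented links. Here $w$ is the exponent sum.

We call $(\mu,\alpha)$ a *weak enhancement* if
$$\phi_\mu(R)=\alpha,\qquad \phi_\mu(R^{-1})=\alpha^{-1},\tag{2}$$
with no commutation or invertibility condition. Every Turaev enhancement with invertible $\mu$ is a weak enhancement. The diagonal enhancements of [GR] are the invertible diagonal solutions of (2).

### Previous results

A complex operator $R$ is *charge-conserving* if $R(e_i\otimes e_j)\in\operatorname{span}\{e_i\otimes e_j,e_j\otimes e_i\}$ for all $i,j$. Martin and Rowell [MR1] classified these operators.

Galindo and Rodríguez Sierra [GR, Theorem A] attach a number to each connected component of such an $R$. They prove that a diagonal enhancement exists exactly when all these numbers equal $\alpha^2$. Their Theorems B–D show that the resulting invariants are exactly the state sums
$$\sum_{\chi:\pi_0(L)\to\{1,\dots,m\}}\ \prod_{s<t}\omega_{st}^{\operatorname{lk}(L^\chi_s,L^\chi_t)}\prod_{s:\,L_s^\chi\ne\varnothing}\varepsilon_s[n_s]_{Q_s}\,P_{L^\chi_s}\bigl(\varepsilon_sQ_s^{n_s},\,Q_s-Q_s^{-1}\bigr).\tag{3}$$
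Here $Q_s,\omega_{st}\in\mathbb C^\times$, $Q_s^2\ne1$, $n_s\in\mathbb Z$, $\varepsilon_s=\pm1$ and $[n]_Q=(Q^n-Q^{-n})/(Q-Q^{-1})$. The sublink of colour $s$ is $L_s^\chi$. The HOMFLY–PT polynomial $P(A,z)$ is normalized by $P_\bigcirc=1$ and $AP_{L_+}-A^{-1}P_{L_-}=zP_{L_0}$. Non-diagonal and non-generic enhancements are left open in [GR, §6.4].

Outside the charge-conserving class, the general results I know of require one of two hypotheses.

- If $R$ is *skew-invertible*, meaning that $\eta\mapsto\phi_\eta(R)$ is bijective, there is a classical theory of quantum traces [I, §3.1.2]. Mackaay [M] gave an enhancement criterion in this setting.
- If $R$ is unitary, Conti and Lechner [CL] and Lechner [L] studied its partial traces and the Markov property of the normalized trace.

Many charge-conserving operators satisfy neither hypothesis.

### New results

**Theorem 1.** *Let $R$ be any Yang–Baxter operator over any commutative ring $K$.*

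(a) *There is $\nu\in M_1$ with $\phi_\nu(R)=1$.*

(b) *The operator $\phi_\nu(R^{-1})$ is invertible and independent of $\nu$. Denote its inverse by $\mathcal E(R)$.*

(c) *The function $\tau_R(\xi)=\operatorname{tr}(\rho(\xi)\nu^{\otimes n})$ on $B_n$ is independent of $\nu$ and invariant under conjugation.*

(d) *A weak enhancement with parameter $\alpha$ exists if and only if $\mathcal E(R)=\alpha^2$. In that case the admissible $\mu$ are exactly the solutions of the linear equation $\phi_\mu(R)=\alpha$. For each of them, (1) defines a link invariant, namely*
$$T_{R,\alpha}(\widehat\xi)=\alpha^{n-w(\xi)}\tau_R(\xi).$$

(e) *Let $K=\mathbb C$, and let $\theta$ be a square root of $\mathcal E(R)$ that is a polynomial in $\mathcal E(R)$. Then $(\theta^{-1}\otimes1)R$ is a Yang–Baxter operator with $\mathcal E=1$. Thus every complex Yang–Baxter operator yields a link invariant.*

One may apply (a) to the universal operator over the ring $\mathbb Z[R_{ij}^{kl},(\det R)^{-1}]$ modulo the Yang–Baxter equation. So in each dimension there is a single integral polynomial formula for $\nu$, valid for all solutions $R$.

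The remaining results are over $\mathbb C$. Write $R\sim R'$ if $\operatorname{tr}\rho_R(\xi)=\operatorname{tr}\rho_{R'}(\xi)$ for all $n\ge1$ and $\xi\in B_n$. This is the "$\infty$-equivalence up to radical" of [MR2]. It includes the X-transformations, for which invariance is proved in [GR].

**Theorem 2.** *If $R\sim R'$, then $\tau_R=\tau_{R'}$. If moreover $\mathcal E(R)$ is a scalar, then this scalar is the only eigenvalue of $\mathcal E(R')$.*

Call a Yang–Baxter operator $R$ a *Hecke sum* if $V=V_1\oplus\dots\oplus V_m$, with all $V_s\neq0$, and the following hold:

- $R(V_s\otimes V_t)=V_t\otimes V_s$ for all $s,t$;
- $(R-a_s)(R-b_s)=0$ on $V_s\otimes V_s$, where $a_sb_s(a_s+b_s)\ne0$;
- $R^2$ is a scalar $\kappa_{st}=\kappa_{ts}$ on $V_s\otimes V_t$ for $s\ne t$.

Every charge-conserving operator is a Hecke sum over its connected components [GR, Proposition 3.3 and Corollary 3.7].

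**Theorem 3.** *Let $R_0$ be a Hecke sum. Choose $d_s$ with $d_s^2=-a_sb_s$, and put $Q_s=a_s/d_s$. There are integers $n_s$ such that $\mathcal E(R_0)$ acts on $V_s$ by $d_s^2Q_s^{2n_s}$.*

*If $R\sim R_0$ and $(\mu,\alpha)$ is any weak enhancement of $R$, then its invariant is (3), with $\varepsilon_s=\alpha/(d_sQ_s^{n_s})\in\{\pm1\}$ and $\omega_{st}=\kappa_{st}/\alpha^2$.*

The last theorem allows singular $\mu$. If $R(W\otimes W)=W\otimes W$, write $R_W$ for the restriction. Put $V_J=\operatorname{span}\{e_i:i\in J\}$. Say that $R$ *degenerates* to $R_0$ if $R_0$ is a limit of operators $(g\otimes g)R(g\otimes g)^{-1}$.

**Theorem 4.** (a) *The Turaev enhancements of a fixed $R$ give only finitely many link invariants.*

(b) *Suppose that $R$ degenerates to a charge-conserving Yang–Baxter operator $R_0$. The invariant of any Turaev enhancement $(\mu,\alpha)$ of $R$ is either zero or equal to $T_{(R_0)_{V_J},\alpha}$, for some nonempty $J$ with $\mathcal E((R_0)_{V_J})=\alpha^2$. In particular, it has the form (3). If $R=R_0$, all these invariants occur.*

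Part (b) applies whenever there are integers $h_i$ such that $R_{ij}^{kl}=0$ unless $\{k,l\}=\{i,j\}$ or $h_k+h_l>h_i+h_j$. This covers the operator $R_{1.2}$ singled out in [GR, §6.4].

Proposition 11 lists all invertible Turaev enhancements of charge-conserving operators. Corollary 12 settles the invertibility question left open in [CL, §5]. Example 13 shows that the existence statement in Theorem 1(d) fails if one insists on invertible Turaev enhancements. We do not classify Yang–Baxter operators themselves, and for singular $\mu$ we determine the invariants rather than the matrices $\mu$.

**Method.** Etingof and Penneys [EP] proved rigidity in braided categories by showing that otherwise the $n!$ permutation braids would be linearly independent. McRae [McR] extended their theorem. Lemmas 5 and 6 adapt this idea to a setting with no dual objects, using a matrix with operator entries. Cabling then gives the rest.

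## 2. A Gram matrix

The map $\phi_\eta$ is an $M_{n-1}$-bimodule map, and $\phi_\eta(x\otimes x')=x\otimes\phi_\eta(x')$.

Call $g\in M_1$ *natural* for $R$ if
$$R(g\otimes1)=(1\otimes g)R,\qquad R(1\otimes g)=(g\otimes1)R.$$
Natural operators form an algebra, which is the same for $R$ and $R^{-1}$. For all $g,h\in M_1$ and $F\in M_2$ we have $\phi_{g\eta h}(F)=\phi_\eta((1\otimes h)F(1\otimes g))$. Hence
$$\phi_{g\eta h}(R^{\pm1})=g\,\phi_\eta(R^{\pm1})\,h\qquad\text{for natural }g,h.\tag{4}$$

We use the following elementary fact. Suppose that an endomorphism $A$ of a module of finite length preserves a finite filtration. Then $\operatorname{im}(\operatorname{gr}A)\subseteq\operatorname{gr}(\operatorname{im}A)$, so
$$\operatorname{length}(\operatorname{im}\operatorname{gr}A)\le\operatorname{length}(\operatorname{im}A).\tag{5}$$
For a block triangular matrix, $\operatorname{gr}A$ is its block diagonal.

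Fix $n\ge2$. Put
$$t_i=R_{n-1}R_{n-2}\cdots R_i,\qquad s_i=R_{n-2}R_{n-3}\cdots R_i,$$
with $t_n=1$ and $s_{n-1}=1$. Let $G=G_n(R,\eta)$ be the $n\times n$ matrix over $M_{n-1}$ with entries $G_{ij}=\phi_\eta(t_it_j^{-1})$. It acts on $(V^{\otimes(n-1)})^{\oplus n}$.

**Lemma 5.** *The map $G$ factors through a free module of rank $N^{n+1}$. Its diagonal entries are $\operatorname{tr}\eta$. For $i<j$,*
$$G_{ij}=s_{j-1}^{-1}\,x_+\,s_i,\qquad G_{ji}=s_i^{-1}\,x_-\,s_{j-1},\qquad\text{where }x_\pm=1^{\otimes(n-2)}\otimes\phi_\eta(R^{\pm1}).$$

*Proof.* Expand in matrix units of the last tensor factor:
$$t_i=\sum_{p,q}a_i^{pq}\otimes e_{pq},\qquad t_j^{-1}(1\otimes\eta)=\sum_{p,q} b_j^{pq}\otimes e_{pq}.$$
Then $G_{ij}=\sum_{p,q}a_i^{pq}b_j^{qp}$. So $G$ is the product of an $n\times N^2$ matrix and an $N^2\times n$ matrix over $M_{n-1}$. This proves the first claim, and the second is clear.

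The braid relations give $t_iR_l=R_{l-1}t_i$ for $i<l\le n-1$. For $i<j$ it follows that
$$t_it_j^{-1}=s_{j-1}^{-1}t_i=s_{j-1}^{-1}R_{n-1}s_i.$$
Apply $\phi_\eta$ to this identity and to its inverse. ∎

**Lemma 6.** *If $\phi_\eta(R)=0$, then $\operatorname{tr}\eta=0$.*

*Proof.* Suppose that $\operatorname{tr}\eta\neq0$. Replace $K$ by the Noetherian subring generated by the entries of $R^{\pm1}$ and $\eta$. By Krull's intersection theorem, $\operatorname{tr}\eta\notin\mathfrak m^j$ for some maximal ideal $\mathfrak m$ and some $j$. Passing to $K/\mathfrak m^j$, we may assume that $K$ has finite length $\ell$.

By Lemma 5, $G_n(R,\eta)$ is block triangular with diagonal $\operatorname{tr}\eta$. By (5), its image has length at least $nN^{n-1}$. By the factorization, that length is at most $\ell N^{n+1}$. This is impossible for $n>\ell N^2$. ∎

*Proof of Theorem 1(a).* Write $R=\sum e_{pq}\otimes r_{pq}$, and let $\mathcal S\subseteq M_1$ be the $K$-span of the $r_{pq}$. Make $K'=K\oplus(M_1/\mathcal S)$ a commutative ring by giving the second summand square zero.

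The quotient map $M_1\to M_1/\mathcal S\subset K'$ has the form $y\mapsto\operatorname{tr}(y\eta)$ for a matrix $\eta$ over $K'$. By construction $\phi_\eta(R)=0$. Lemma 6 over $K'$ gives $\operatorname{tr}\eta=0$, that is, $1\in\mathcal S$. Thus $(\psi\otimes\mathrm{id})(R)=1$ for some linear form $\psi$ on $M_1$.

Apply this conclusion to the conjugate of $R$ by the flip, which is also a Yang–Baxter operator. We obtain a linear form $\psi'=\operatorname{tr}(\,\cdot\,\nu)$ with $(\mathrm{id}\otimes\psi')(R)=1$. ∎

## 3. Cabling and the proof of Theorem 1

Write $[b,a]=\sigma_b\sigma_{b-1}\cdots\sigma_a$, and put
$$c_k=[k,1]\,[k+1,2]\cdots[2k-1,k]\in B_{2k}.$$
This is the positive permutation braid exchanging two blocks of $k$ strands. We use these standard properties of the cable $R^{[k]}=\rho(c_k)$.

- It is a Yang–Baxter operator on $V^{\otimes k}$. Its braid representations are those of $R$ evaluated on cabled braids.
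- Each $\rho(\xi)$ with $\xi\in B_k$ is natural for $R^{[k]}$. So is any tensor product of $k$ operators natural for $R$.

Let $\Delta_k^2$ be the full twist, which is central in $B_k$.

**Lemma 7.** *If $\phi_\nu(R)=1$, then $\phi_{\nu^{\otimes k}}(R^{[k]})=\rho(\Delta_k^2)$.*

*Proof.* The left side is $\phi_\nu$ applied $k$ times to $\rho(c_k)$. We induct on $k$, the case $k=1$ being the hypothesis.

The generator $\sigma_{2k-1}$ occurs once in $c_k$, so the first application of $\phi_\nu$ deletes it. This leaves $\gamma\,[2k-2,k]$, where $\gamma=[k,1]\cdots[2k-2,k-1]$. The relations $[b,a]\sigma_j=\sigma_{j-1}[b,a]$ for $a<j\le b$ give
$$\gamma\,[2k-2,k]=[k-1,1]\,\gamma.$$
Moving the last letter of each factor of $\gamma$ to the right gives $\gamma=\operatorname{sh}(c_{k-1})\,\sigma_1\cdots\sigma_{k-1}$, where $\operatorname{sh}(\sigma_i)=\sigma_{i+1}$.

By induction, the remaining $k-1$ applications of $\phi_\nu$ yield the image of
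$$[k-1,1]\operatorname{sh}(\Delta_{k-1}^2)\,\sigma_1\cdots\sigma_{k-1}=\Delta_{k-1}^2\,\sigma_{k-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{k-1}=\Delta_k^2.\qquad∎$$

Next, apply (4) and Lemma 6 to $R^{[k]}$ and $\eta=f(\zeta-\zeta')$. For $\zeta,\zeta'\in M_k$ and $f$ natural for $R^{[k]}$, we obtain
$$\phi_\zeta(R^{[k]})=\phi_{\zeta'}(R^{[k]})\ \Longrightarrow\ \operatorname{tr}(f\zeta)=\operatorname{tr}(f\zeta').\tag{6}$$

**Lemma 8.** *We have $\phi_\eta(R)=0$ if and only if $\phi_\eta(R^{-1})=0$.*

*Proof.* By symmetry it suffices to prove one direction. Suppose that $\phi_\eta(R)=0$. Since $R^{[2]}=R_2R_1R_3R_2$ contains $R_3$ once, $\phi_{y\otimes\eta}(R^{[2]})=0$ for every $y\in M_1$. By (6),
$$\operatorname{tr}\bigl(\phi_\eta(R^{-1})\,y\bigr)=\operatorname{tr}\bigl(R^{-1}(y\otimes\eta)\bigr)=0$$
for every $y$. ∎

*Proof of Theorem 1(b).* Put $u=\phi_\nu(R^{-1})$. Lemma 8, applied to the difference of two choices of $\nu$, shows that $u$ is independent of $\nu$.

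We claim that $u$ is natural. Fix $\epsilon=\pm1$, and define $D:M_1\to M_1$ by
$$D(y)=\phi_\nu\bigl(R^{-\epsilon}(y\otimes1)R^\epsilon\bigr)-\operatorname{tr}(y\nu)\,1.$$
The braid relation gives
$$R_2^{-\epsilon}R_1^jR_2^\epsilon=R_1^\epsilon R_2^jR_1^{-\epsilon}\qquad(j\in\mathbb Z).\tag{7}$$
Consequently
$$(\mathrm{id}\otimes D)(R^j)=R^\epsilon\bigl(1\otimes\phi_\nu(R^j)\bigr)R^{-\epsilon}-\phi_\nu(R^j)\otimes1.$$
This vanishes for $j=1$. Each matrix entry of $D(y)$ has the form $\operatorname{tr}(y\eta)$, so by Lemma 8 it also vanishes for $j=-1$. Hence $R^\epsilon(1\otimes u)R^{-\epsilon}=u\otimes1$ for both signs, as claimed.

By part (a) for $R^{-1}$, there is $\nu'$ with $\phi_{\nu'}(R^{-1})=1$. By (4), $\phi_{u\nu'}(R^{-1})=u=\phi_\nu(R^{-1})$. Lemma 8 now gives
$$1=\phi_\nu(R)=\phi_{u\nu'}(R)=u\,\phi_{\nu'}(R).$$
So $u$ is invertible. ∎

*Proof of Theorem 1(c).* Independence of $\nu$ follows from Lemma 7 and (6).

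Let $g\in\rho(B_k)$. Since $\Delta_k^2$ is central, (4) and Lemma 7 show that $\zeta=\nu^{\otimes k}$ and $\zeta'=g\nu^{\otimes k}g^{-1}$ satisfy the hypothesis of (6). Therefore
$$\operatorname{tr}(g^{-1}fg\,\nu^{\otimes k})=\operatorname{tr}(f\,\nu^{\otimes k})\qquad\text{for every }f\text{ natural for }R^{[k]}.\tag{8}$$
Take $f=\rho(\xi)$. ∎

*Proof of Theorem 1(d).* The first equation of (2) says that $\nu=\alpha^{-1}\mu$ satisfies (a). Given this, the second says that $\alpha\,\mathcal E(R)^{-1}=\alpha^{-1}$. This proves the criterion and the description of the solutions.

The right side of (1) equals $\alpha^{n-w(\xi)}\tau_R(\xi)$, so it is invariant under conjugation by (c). It is invariant under stabilization because $\phi_\mu(\rho(\xi)R_n^{\pm1})=\alpha^{\pm1}\rho(\xi)$. Markov's theorem finishes the proof. ∎

*Proof of Theorem 1(e).* An invertible complex matrix has a square root that is a polynomial in it, so $\theta$ exists. It is natural because $u$ is.

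Put $\widetilde R=(\theta^{-1}\otimes1)R$. By naturality, each side of the braid relation for $\widetilde R$ is $\theta^{-2}\otimes\theta^{-1}\otimes1$ times the corresponding side for $R$. By (4), $\phi_{\theta\nu}(\widetilde R)=1$ and $\phi_{\theta\nu}(\widetilde R^{-1})=\theta u\theta=1$. ∎

## 4. Proof of Theorem 2

From now on $K=\mathbb C$. If $R\sim R'$, both operators have the same $N$, by the case $n=1$.

**Step 1: the matrix.** Fix $\xi\in B_k$ and $p>2N^{2k}$. Put
$$r=k(p-1),\qquad \eta=\rho(\xi)\nu^{\otimes k},\qquad G=G_p(R^{[k]},\eta).$$
With $u=\mathcal E(R)^{-1}$ we have
$$\phi_\eta(R^{[k]})=\rho(\xi\Delta_k^2),\qquad \phi_\eta\bigl((R^{[k]})^{-1}\bigr)=\rho(\xi)\,u^{\otimes k}\rho(\Delta_k^{-2}).$$
The first identity follows from (4) and Lemma 7. For the second, apply Lemma 7 to $R^{-1}$ and $u^{-1}\nu$, and then use (4). Here $\rho_{R^{-1}}(\gamma)=\rho_R(\gamma)^{-1}$ for $\gamma=c_k$ and $\gamma=\Delta_k^2$, because these braids are unchanged by reversing words.

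Let $u_i$ denote $u$ acting on the $i$-th factor of $V^{\otimes r}$. Let $\Gamma$ be the group generated by $\rho(B_r)$ and $u_1,\dots,u_r$. Lemma 5 gives the following.

- The rank of $G$ is at most $N^{k(p+1)}$.
- The diagonal entries are $G_{ii}=\tau_R(\xi)$.
- For $i<j$ we have $G_{ij}=\rho_R(\gamma_{ij})$, with braids $\gamma_{ij}\in B_r$ independent of $R$.
- For $i>j$ we have $G_{ij}\in\Gamma$.

**Step 2: semisimplification.** Choose a composition series of the $\Gamma$-module $V^{\otimes r}$, and let $Y$ be the associated graded module. Then $G$ induces an operator $\overline G$ on $Y^{\oplus p}$. By (5), its rank is at most $N^{k(p+1)}$.

Since $u$ is natural, the $u_i$ commute with pure braids. So the image of the pure braid group is normal in $\Gamma$. By Clifford's theorem, $Y$ is semisimple over the pure braid group. That subgroup has finite index in $B_r$, so Maschke's averaging argument shows that $Y$ is semisimple over $B_r$.

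**Step 3: comparison.** Construct $Y'$ and $\overline G'$ from $R'$ in the same way. The semisimple $B_r$-modules $Y$ and $Y'$ have the same character, so we may identify them.

Then $\overline G'-\overline G$ is block lower triangular with scalar diagonal $\tau_{R'}(\xi)-\tau_R(\xi)$. Its rank is at most
$$2N^{k(p+1)}<pN^{k(p-1)}=\dim Y^{\oplus p}.$$
Hence it is singular, and $\tau_{R'}(\xi)=\tau_R(\xi)$.

**Step 4: the eigenvalues.** Suppose that $u$ is a scalar, and put $u'=\mathcal E(R')^{-1}$. Take $k=1$ and $\xi=1$. By Lemma 5 and naturality, $G'_{j+1,j}=u'_j$, and likewise for $G$. So $\overline G'-\overline G$ is strictly lower triangular, with subdiagonal blocks $\overline{u'_j}-u$.

If $u'$ had an eigenvalue different from $u$, each of these $p-1$ blocks would have rank at least $N^{p-2}$. Delete the first block row and the last block column and apply (5). This gives $(p-1)N^{p-2}\le2N^{p+1}$, which is false for large $p$. ∎

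## 5. Proof of Theorem 3

The next lemma extends [GR, Theorem B] to all Hecke operators, including those at roots of unity. For skew-invertible operators and generic $Q$, the integrality of $n$ goes back to Gurevich and Phung Ho Hai.

**Lemma 9.** *Suppose that $R-R^{-1}=z=Q-Q^{-1}\ne0$. Then $\mathcal E(R)=Q^{2n}$ for some $n\in\mathbb Z$. For $\alpha=\varepsilon Q^n$ with $\varepsilon=\pm1$,*
$$T_{R,\alpha}(L)=\varepsilon[n]_Q\,P_L(\alpha,z).$$

*Proof.* Here $u=\mathcal E(R)^{-1}=1-z\operatorname{tr}\nu$ is a scalar. The representations $\rho$ factor through the Hecke algebras $H_k$, with generators $g_i$ satisfying $g_i^2=zg_i+1$ and basis $(g_w)_{w\in S_k}$. We use three standard facts [Ma, Chapters 1 and 3].

1. $H_k=H_{k-1}\oplus H_{k-1}g_{k-1}H_{k-1}$, where the second summand is spanned by the $g_w$ with $w\notin S_{k-1}$. Let $\pi$ be the projection onto the first summand.
2. The coefficient of $1$ in $g_vg_w$ is $\delta_{vw,1}$. In particular, $\pi$ kills no nonzero two-sided ideal.
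3. The Jucys–Murphy element $X_k=g_{k-1}\cdots g_1g_1\cdots g_{k-1}=1+z\sum_{i<k}g_{(i\,k)}$ commutes with $H_{k-1}$. Its eigenvalues lie in $Q^{2\mathbb Z}$.

We have $\pi(X_k)=1$ and $\pi(g_{k-1}^{-1}X_k)=\pi(X_{k-1}g_{k-1})=0$. Hence $\pi(g_{k-1}X_k)=z$. It follows that
$$z\,\phi_\nu(\rho(x))=\rho\bigl(\pi(x(X_k-u))\bigr)\qquad(x\in H_k),\tag{9}$$
since both sides are $H_{k-1}$-bimodule maps and they agree at $1$ and at $g_{k-1}$.

For large $k$ we have $k!>N^{2k}$. So there is a least $k\ge2$ for which $I=\ker(\rho|_{H_k})$ is nonzero. By (9) and minimality, $\pi(I(X_k-u))=0$. If $X_k-u$ were invertible, this would give $\pi(I)=0$, contrary to fact 2. Thus $u\in Q^{2\mathbb Z}$ by fact 3.

Let $(\mu,\alpha)$ be a weak enhancement. By (2),
$$\delta:=\operatorname{tr}\mu=(\alpha-\alpha^{-1})/z=\varepsilon[n]_Q.$$
Both $\alpha^{w(\xi)}T_{R,\alpha}(\widehat\xi)$ and $\delta\alpha^{w(\xi)}P_{\widehat\xi}(\alpha,z)$ define traces $f_k$ on $H_k$ with $f_1(1)=\delta$ and $f_{k+1}(xg_k^{\pm1})=\alpha^{\pm1}f_k(x)$ for $x\in H_k$. These conditions imply $f_{k+1}(x)=\delta f_k(x)$. By fact 1 they determine all the $f_k$. ∎

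*Proof of Theorem 3.* First take $R=R_0$, and let $R^{(s)}$ be its restriction to $V_s\otimes V_s$. The projections $p_s$ onto $V_s$ are natural. Choose $\nu_s$ for $R^{(s)}$ as in Theorem 1(a), and put $\nu=\bigoplus_s\nu_s$. By (4) with $g=h=p_s$,
$$\phi_\nu(R^{\pm1})=\bigoplus_s\phi_{\nu_s}\bigl((R^{(s)})^{\pm1}\bigr),\qquad\text{so}\qquad \mathcal E(R)=\bigoplus_s\mathcal E(R^{(s)}).\tag{10}$$
From the definitions, $\mathcal E(dR)=d^2\mathcal E(R)$ and $T_{dR,d\alpha}=T_{R,\alpha}$. Lemma 9 for $R^{(s)}/d_s$ now gives the first assertion.

Suppose that $\mathcal E(R)=\alpha^2$. We decompose the trace by colours, as in [GR]. Let $L=\widehat\xi$ with $\xi\in B_r$. For $c\in\{1,\dots,m\}^r$ put $p_c=p_{c_1}\otimes\dots\otimes p_{c_r}$. Then
$$\tau_R(\xi)=\sum_c\operatorname{tr}\bigl(\rho(\xi)\,p_c\,\nu^{\otimes r}\bigr).$$
Only words $c$ fixed by the permutation of $\xi$ contribute. These correspond to the colourings $\chi$ of $L$.

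To compute one term we may conjugate by a braid, by (8). So assume that $c$ is weakly increasing. Switch crossings between different colours until the smaller colour always passes over the larger. The resulting braid is the juxtaposition of the monochromatic braids $\xi_s\in B_{r_s}$, whose closures are the $L_s^\chi$.

On $V_s\otimes V_t$ we have $R=\kappa_{st}R^{-1}$. The switches change the signed number of crossings between colours $s$ and $t$ from $2\operatorname{lk}(L^\chi_s,L^\chi_t)$ to $0$. Hence the term equals
$$\prod_{s<t}\kappa_{st}^{\operatorname{lk}(L_s^\chi,L_t^\chi)}\prod_{s:\,r_s>0}\tau_{R^{(s)}}(\xi_s).$$
Multiply by $\alpha^{r-w(\xi)}$ and use
$$r-w(\xi)=\sum_s\bigl(r_s-w(\xi_s)\bigr)-2\sum_{s<t}\operatorname{lk}(L_s^\chi,L_t^\chi).$$
Lemma 9 then gives (3).

Finally, let $R\sim R_0$ have a weak enhancement $(\mu,\alpha)$. By Theorem 2, $\alpha^2$ is the only eigenvalue of the diagonalizable operator $\mathcal E(R_0)$. Thus $\mathcal E(R_0)=\alpha^2$. Since $\tau_R=\tau_{R_0}$, we get $T_{R,\alpha}=T_{R_0,\alpha}$. ∎

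## 6. Singular and non-diagonal enhancements

We first reduce to invertible $\mu$; compare [AJJ].

**Lemma 10.** *Let $(\mu,\alpha)$ be a Turaev enhancement of $R$, and put $W=\mu^NV$. If $W=0$, its invariant is zero. Otherwise $R(W\otimes W)=W\otimes W$, $\mathcal E(R_W)=\alpha^2$, and its invariant is $T_{R_W,\alpha}$.*

*Proof.* Put $W_j=\mu^jV$. This decreasing chain stabilizes at $W$, on which $\mu$ is invertible. The space $W_j\otimes W_j$ is the image of $(\mu\otimes\mu)^j$, so it is stable under $R^{\pm1}$. Hence $\rho(\xi)\mu^{\otimes n}$ maps $W_j^{\otimes n}$ into $W_{j+1}^{\otimes n}$. Its trace therefore equals its trace on $W^{\otimes n}$.

Choose a basis $(f_l)$ adapted to the chain, with dual basis $(f^l)$. Let $v\in W$ and $f_l\in W_j\setminus W_{j+1}$. Then $R^{\pm1}(\mu v\otimes\mu f_l)$ lies in $W_{j+1}\otimes W_{j+1}$, so $1\otimes f^l$ kills it. Thus only basis vectors in $W$ contribute to $\phi_\mu(R^{\pm1})\mu v$. It follows that $(\mu|_W,\alpha)$ satisfies (2) for $R_W$, and Theorem 1(d) applies. ∎

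*Proof of Theorem 4.* (a) The subspaces $W$ of a given dimension with $R(W\otimes W)=W\otimes W$ form a closed subvariety of a Grassmannian. On it, $W\mapsto\operatorname{tr}\rho_{R_W}(\xi)$ is the trace of an endomorphism of a vector bundle. It is therefore a regular function, and so is constant on each connected component.

Hence the $R_W$ lie in finitely many $\sim$-classes. By Theorem 2 and Lemma 10, each class contributes at most two invariants, one for each sign of $\alpha$.

(b) Let $W\ne0$ be as in Lemma 10, and let $(g_j\otimes g_j)R(g_j\otimes g_j)^{-1}\to R_0$. By compactness, we may assume that $g_jW$ converges to a subspace $W'$. Then $W'\otimes W'$ is stable under $R_0$.

If $p_W$ is the orthogonal projection onto $W$, then $\operatorname{tr}\rho_{R_W}(\xi)=\operatorname{tr}(\rho_R(\xi)p_W^{\otimes n})$. This is continuous in the pair $(R,W)$ and constant along our sequence. Hence $R_W\sim(R_0)_{W'}$.

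Repeat the argument with $g_j=\operatorname{diag}(j,j^2,\dots,j^N)$. These matrices fix $R_0$. An echelon basis of $W'$ shows that $g_jW'$ converges to a coordinate subspace $V_J$. So $R_W\sim(R_0)_{V_J}$.

The operator $(R_0)_{V_J}$ is charge-conserving, hence a Hecke sum. Lemma 10 and Theorem 3 give $\mathcal E((R_0)_{V_J})=\alpha^2$ and identify the invariant.

Conversely, suppose that $\mathcal E((R_0)_{V_J})=\alpha^2$. Proposition 11 below gives an invertible diagonal enhancement on $V_J$. Extending it by zero gives a Turaev enhancement of $R_0$ with the same invariant [GR, Remark 4.14]. The choice $\mu=0$ gives the zero invariant. ∎

For the explicit list of enhancements, recall the structure of a charge-conserving $R$ from [MR1] and [GR, §3]. Each connected component has parameters $a,b$ and is divided into *scalar classes* $C_1\prec\dots\prec C_\ell$. On $V_{C_j}\otimes V_{C_j}$, the operator $R$ is a scalar $v_j\in\{a,b\}$. If $i\in C$ and $k\in D$ lie in different classes, then
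$$R(e_i\otimes e_k)=y_{CD}\,e_i\otimes e_k+x_{ik}\,e_k\otimes e_i,\qquad x_{ik}\ne0.$$
Here $y_{CD}=a+b$ if $C\prec D$ in the same component, and $y_{CD}=0$ otherwise.

Put $h_j=\#\{i\le j:v_i=a\}-\#\{i\le j:v_i\ne a\}$. By [GR, Theorem A], the invertible diagonal solutions of (2) for one component are characterized by
$$\alpha^2=-ab\,(-a/b)^{h_\ell},\qquad \operatorname{tr}(\mu|_{V_{C_j}})=\alpha^{-1}v_j\,(-a/b)^{h_{j-1}}\quad(1\le j\le\ell).\tag{11}$$

**Proposition 11.** *Let $R$ be charge-conserving. A pair $(\mu,\alpha)$ is a weak enhancement if and only if $\mu$ preserves every $V_C$ and (11) holds in every component.*

*The Turaev enhancements with invertible $\mu$ are exactly the invertible weak enhancements satisfying*
$$\mu_{i'i}\,\mu_{k'k}\,(x_{ik}-x_{i'k'})=0\qquad(i,i'\in C,\ \ k,k'\in D,\ \ C\ne D).\tag{12}$$

*Proof.* For $i\in C$, a direct computation gives
$$\phi_\mu(R)e_i=\Bigl(\sum_kR_{ik}^{ik}\mu_{kk}\Bigr)e_i+\sum_{k\notin C}x_{ik}\,\mu_{ki}\,e_k.$$
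So $\phi_\mu(R)=\alpha$ holds exactly when $\mu$ preserves every $V_C$ and, in each component, the traces $t_j=\operatorname{tr}(\mu|_{V_{C_j}})$ satisfy
$$v_jt_j+(a+b)\sum_{l>j}t_l=\alpha.$$
This triangular system has a unique solution.

By [GR, Theorem A] and Theorem 1(d), the value of $\mathcal E$ on a component is $-ab(-a/b)^{h_\ell}$. When $\alpha^2$ has this value, the unique solution is the one in (11). The first claim now follows from (10) and Theorem 1(d).

For such $\mu$, the operator $\mu\otimes\mu$ commutes with $R$ on each $V_C\otimes V_C$, and it commutes with the terms $y_{CD}$. Comparing the remaining coefficients gives (12). ∎

## 7. The commutation condition

For unitary operators, Turaev's commutation condition can always be met once a weak enhancement exists.

**Corollary 12.** *If $R$ is unitary, its partial trace $p=\phi_1(R)$ is invertible, and $\mathcal E(R)=(p^*)^{-1}p$. An invertible Turaev enhancement with parameter $\alpha$ exists if and only if $p=\alpha^2p^*$. In that case $\mu=\alpha p^{-1}$ is one.*

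*Proof.* The operator $p$ is natural; this is due to [CL], and we include a short argument. Trace (7), with $j=1$, over the last two factors. This gives $\phi_1(R^\epsilon(1\otimes p)R^{-\epsilon})=Np$. So the Hilbert–Schmidt projection of $R^\epsilon(1\otimes p)R^{-\epsilon}$ onto $M_1\otimes1$ is $p\otimes1$. These two operators have the same norm, so they are equal.

Since $R$ is unitary, the natural operators form a $*$-algebra. It contains the orthogonal projection $e$ onto $\ker p$. By (4), $\phi_e(R)=pe=0$. Lemma 6 gives $\operatorname{tr}e=0$, so $p$ is invertible.

By (4) we may take $\nu=p^{-1}$, and then $\phi_\nu(R^{-1})=p^{-1}p^*$. Naturality implies that $\nu\otimes\nu$ commutes with $R$. Now apply Theorem 1(d). ∎

In general the commutation condition is a real restriction, although by Theorem 1 the link invariant does not need it.

**Example 13.** *For $Q^4\ne1$ there is a Hecke operator on $\mathbb C^4$ that has weak enhancements but no invertible Turaev enhancement.*

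*Construction.* Let $U=F=\mathbb C^2$ and $z=Q-Q^{-1}$. Let $S$ be the standard Hecke operator on $U$:
$$S(e_i\otimes e_i)=Q\,e_i\otimes e_i,\quad S(e_1\otimes e_2)=z\,e_1\otimes e_2+e_2\otimes e_1,\quad S(e_2\otimes e_1)=e_1\otimes e_2.$$
In $\operatorname{End}F$ put $a=\operatorname{diag}(Q,1)$, $d=\operatorname{diag}(1,Q)$ and $x=e_{12}$. Let
$$\Lambda=\begin{pmatrix}a&x\\x&d\end{pmatrix}\in\operatorname{End}U\otimes\operatorname{End}F,\qquad\text{so that}\qquad \Lambda^{-1}=\begin{pmatrix}a^{-1}&-Q^{-2}x\\-x&d^{-1}\end{pmatrix}.$$
Put $V=U\otimes F$. Write $\Lambda_{ij}$ for $\Lambda$ acting on the $i$-th copy of $U$ and the $j$-th copy of $F$.

We have $ax=Qxa$, $xd=Qdx$, $ad=da$ and $x^2=0$. These give the quantum matrix relations, that is, $\Lambda_{21}\Lambda_{31}$ commutes with $S_{23}$. Define
$$R=\Lambda_{21}S_{12}\Lambda_{21}^{-1}.$$
Conjugation by $\Lambda_{21}\Lambda_{32}\Lambda_{31}$ sends $(S_{12},S_{23})$ to $(R_1,R_2)$. So $R$ is a Yang–Baxter operator with $R-R^{-1}=z$. It has weak enhancements by Lemma 9 and Theorem 1(d).

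*The obstruction.* The operator $R$ acts trivially on the second copy of $F$ and is upper triangular in the first. Its first diagonal block is $S'=(1\otimes D)S(1\otimes D)^{-1}$, where $D=\operatorname{diag}(Q,1)\in\operatorname{End}U$.

The formula in the proof of Proposition 11 shows that $g\mapsto\phi_g(S')$ is injective. It also shows that $\phi_g(S')$ is scalar only when $g$ is a multiple of $\operatorname{diag}(1,Q^2)$. By injectivity, the space $\mathcal S$ of §2 for $R$ is $\operatorname{End}U\otimes1$.

Suppose that $(\mu,\alpha)$ is an invertible Turaev enhancement. Conjugation by $\mu$ preserves $\mathcal S$, so $\mu=g\otimes h$ by the Skolem–Noether theorem. The first diagonal block of $\phi_\mu(R)=\alpha$ reads $\operatorname{tr}(h)\,\phi_g(S')=\alpha$. Hence $g$ is a multiple of $\operatorname{diag}(1,Q^2)$.

View $R$ as a matrix on $U\otimes U$ with entries in $\operatorname{End}F$. Its entry from $e_1\otimes e_1$ to $e_1\otimes e_2$ is $Q^{-1}x$. Its entry from $e_2\otimes e_2$ to $e_1\otimes e_2$ is $-Q^{-2}x$. Commutation with $\mu\otimes\mu$ therefore forces
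$$Q^2\,hxh^{-1}=x=Q^{-2}\,hxh^{-1}.$$
This gives $Q^4=1$, a contradiction. ∎
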